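\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tensor}{\otimes}
\newcommand{\Sl}{\operatorname{sl}}
\newcommand{\Thetabar}{\overline{\Theta}}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}
\title{Web bases for $\Sl(3)$ and sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $V^+$ and $V^-$ be the two 3-dimensional irreducible representations
of $U_q(\Sl(3))$. For a string of signs $S = s_1,\ldots,s_n$, put
$$V^S = V^{s_1} \tensor V^{s_2} \tensor \ldots \tensor V^{s_n}.$$
The invariant space $\Inv(V^S)$ has two well-known bases. One is dual to
Lusztig's canonical basis \cite{Lusztig}. The other is Kuperberg's web
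basis \cite{Kuperberg}, whose elements are planar graphs. The analogous
bases for $\Sl(2)$ coincide \cite{FK}. Khovanov and Kuperberg \cite{KK}
found the first place where they differ for $\Sl(3)$:

\begin{theorem}[Khovanov, Kuperberg] \label{thmain}
Let $S$ have length at most 12. If $S$ is a cyclic shift of
$({+}{+}{-}{-})^3$, then exactly one basis web in $\Inv(V^S)$ is not dual
canonical. For every other $S$, all basis webs in $\Inv(V^S)$ are dual
canonical.
\end{theorem}

Most of the work in their proof goes into finding the leading term of an
arbitrary basis web. This takes a growth algorithm that builds webs from
lattice paths, an inverse algorithm that uses minimal cut paths, and a
comparison of cuts with flows \cite[Sec.~5]{KK}. They then shrink a web
by removing Y's and double H's from its boundary. The double H is handled
by enumerating its states and appealing to the growth algorithm.

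In this paper we prove Theorem~\ref{thmain} without the two algorithms,
the leading-term theorem, or any enumeration of states. We keep the plan
of removing Y's and double H's, but we follow only the sum of the squares
of the coefficients of a web. One skein relation shows how a double H
changes this sum. If the change matters, then the uniqueness of dual
canonical vectors forces the web to have a square face, which a basis web
cannot have. This step (Lemma~\ref{lattach} and
Proposition~\ref{pdouble}) is the new part of the argument. We also prove
that the exceptional web is unique, a step for which \cite{KK} gives no
details. Apart from elementary representation theory, we quote only the
results that define the two bases.

The other ideas have earlier sources. Lemma~\ref{lphi} and the use of
curvature come from \cite{KK}. Recognizing canonical vectors by their
norms is due to Kashiwara and Lusztig; see \cite[Sec.~14.2]{Lusztig}.
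Mackaay, Pan, and Tubbenhauer \cite{MPT} identified Lusztig's form with
the evaluation of closed webs, and a version of Lemma~\ref{lnorm} appears
in \cite{Tubbenhauer}. Robert \cite{Robert:family,Robert:char} used
closed webs to decide when the module attached to a web is
indecomposable. Together with \cite{MPT}, this gives another way to
compare the two bases, through categorification. Our calculation for the
counterexample is the numerical counterpart of a degree zero foam found
by Morrison and Nieh \cite{MN}; see also \cite{MPT,Robert:family}.

\section{The quantum group and its webs}

We use the conventions of \cite{KK}. The ground field is $\C(v)$, where
$v = -q^{1/2}$, and $U = U_q(\Sl(3))$ acts on tensor products by
$$E_i \mapsto E_i \tensor 1 + K_i^{-1} \tensor E_i, \qquad
F_i \mapsto F_i \tensor K_i + 1 \tensor F_i, \qquad
K_i \mapsto K_i \tensor K_i.$$
The representation $V^+$ has a basis consisting of a highest weight
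vector $e_1$ and the vectors $e_0 = F_1e_1$ and $e_{-1} = F_2e_0$. For
$V^-$, exchange $F_1$ and $F_2$. Thus $V^S$ has the basis
$e_J = e_{j_1} \tensor \ldots \tensor e_{j_n}$, where
$J \in \{1,0,-1\}^n$. All coefficients and matrices refer to these bases.

A web is an oriented planar graph whose interior vertices are trivalent
sources and sinks. We draw it with its inputs at the bottom and its
outputs at the top, and we suppress orientations and signs. We need the
following webs:
$$
\begin{tikzpicture}[scale=.75]
\draw (-.5,1) .. controls (-.5,.1) and (.5,.1) .. (.5,1);
\node at (0,-.5) {$b$};
\begin{scope}[xshift=2.2cm]
\draw (-.5,0) .. controls (-.5,.9) and (.5,.9) .. (.5,0);
\node at (0,-.5) {$\sigma$};
\end{scope}
\begin{scope}[xshift=4.4cm]
\draw (-.5,1)--(0,.5)--(.5,1) (0,.5)--(0,0);
\node at (0,-.5) {$Y$};
\end{scope}
\begin{scope}[xshift=6.6cm]
\draw (-.5,0)--(0,.5)--(.5,0) (0,.5)--(0,1);
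\node at (0,-.5) {$\lambda$};
\end{scope}
\begin{scope}[xshift=8.8cm]
\draw (-.4,0)--(-.4,1) (.4,0)--(.4,1) (-.4,.5)--(.4,.5);
\node at (0,-.5) {$H$};
\end{scope}
\begin{scope}[xshift=11.4cm]
\draw (-1,1)--(-.5,.35)--(0,.65)--(.5,.35)--(1,1)
 (0,.65)--(0,1) (-.5,.35)--(-.5,0) (.5,.35)--(.5,0);
\node at (0,-.5) {$D$};
\end{scope}
\end{tikzpicture}
$$
With either orientation, the first four stand for the intertwiners
\begin{equation} \label{egen}
\begin{aligned}
b &= e_{1,-1} + v^{-1}e_{0,0} + v^{-2}e_{-1,1}, &
\qquad \sigma &= v^2\,b^T, \\
Ye_{i+j} &= e_{i,j} + v^{-1}e_{j,i} \quad (i > j), &
\qquad \lambda &= v\,Y^T,
\end{aligned}
\end{equation}
where $T$ is matrix transposition. Here
$b:\C(v) \to V^\pm \tensor V^\mp$ and $Y:V^\mp \to V^\pm \tensor V^\pm$.
Every web is built from these four by composition and tensor product, so
its matrix has entries in $\N[v,v^{-1}]$. For example, the double H is
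$D = (H \tensor I)(I \tensor Y)$. When a small web $f$ is attached to
some adjacent outputs of a web $u$, we write $fu$ for
$(I \tensor f \tensor I)u$.

A \emph{basis web} is a web with no inputs and no closed components in
which every internal face has at least six sides.

\begin{theorem}[Kuperberg \cite{Kuperberg}] \label{thspider}
The intertwiner given by a web depends only on its isotopy class.
Circles, bigons, and squares satisfy
$$\sigma b = N, \qquad \lambda Y = \delta I, \qquad H^2 = I + b\sigma,$$
where $N = v^2+1+v^{-2}$ and $\delta = v+v^{-1}$. The basis webs with
boundary $S$ form a basis of $\Inv(V^S)$.
\end{theorem}

\section{The dual canonical basis}

Let $L \subset V^S$ be the $\Z[v^{-1}]$-span of the $e_J$. We write
$x \equiv y$ if $x - y \in v^{-1}L$. This includes scalars, for which $S$
is empty. A matrix with entries in $\Z[v^{-1}]$ preserves congruences.

We recall the definition of the dual canonical basis from
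\cite[Secs.~4.1 and 27.3]{Lusztig}, in the form used in \cite{KK}. The
conjugate quasi-$R$-matrix $\Thetabar$ is a formal sum of $1 \tensor 1$
and elements of $U \tensor U$ that strictly lower the weight of the first
factor. Each $V^S$ has an involution $\Phi$ which is antilinear with
respect to $v \mapsto v^{-1}$. It fixes $1 \in \C(v)$ and each
$e_j \in V^\pm$, and
$$\Phi(x \tensor y) = \Thetabar(\Phi x \tensor \Phi y)$$
for all $x \in V^S$ and $y \in V^{S'}$. It satisfies
$\Phi X = \overline{X}\Phi$ for $X \in U$, where
$X \mapsto \overline{X}$ is the bar involution of $U$.

\begin{theorem}[Lusztig] \label{thlusztig}
For each $J$ there is exactly one $x_J \in V^S$ such that
$\Phi x_J = x_J$ and $x_J \equiv e_J$.
\end{theorem}

The $x_J$ are the dual canonical vectors. Those that are invariant make
up the dual canonical basis of $\Inv(V^S)$.

\begin{lemma} \label{lphi}
Every web commutes with $\Phi$. In particular, $\Phi$ fixes every web
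with no inputs.
\end{lemma}

\begin{proof}
If $f$ is an intertwiner, so is $\overline{f} = \Phi f \Phi$. This
operation respects composition. It also respects tensor products, since a
tensor product of intertwiners commutes with $\Thetabar$. So it is enough
to treat the generators.

Each of $b$ and $Y$ spans its space of intertwiners, so $\overline{b}$
and $\overline{Y}$ are multiples of $b$ and $Y$. By the form of
$\Thetabar$, the map $\Phi$ changes the coefficient of $e_{1,j}$ in a
vector only by $v \mapsto v^{-1}$. The coefficients of $e_{1,-1}$ in $b$
and of $e_{1,0}$ in $Ye_1$ are 1, so $\overline{b} = b$ and
$\overline{Y} = Y$. The identity $(\sigma \tensor I)(I \tensor b) = I$
determines $\sigma$ from $b$, so $\overline{\sigma} = \sigma$. Finally,
$\lambda = (\sigma \tensor I)(I \tensor Y)$.
\end{proof}

\section{Sums of squares}

Let $(x,y) = x^Ty$ be the bilinear form in which the $e_J$ are
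orthonormal.

\begin{lemma} \label{lnorm}
A web $w$ with no inputs is dual canonical if and only if
$(w,w) \equiv 1$.
\end{lemma}

\begin{proof}
The coefficients of $w$ lie in $\N[v,v^{-1}]$, so nothing cancels in the
sum of their squares. Hence $(w,w) \equiv 1$ if and only if
$w \equiv e_J$ for some $J$. By Lemma~\ref{lphi}, this means that
$w = x_J$.
\end{proof}

\begin{lemma} \label{lrotate}
A rotation of a dual canonical web is dual canonical.
\end{lemma}

\begin{proof}
Write the web as $w = (I \tensor f)b$, where $f$ is a web with one input.
Moving the first endpoint to the last position gives
$w' = (f \tensor I)b$. By (\ref{egen}), the transpose of a web is an
intertwiner, so $f^Tf$ is a scalar $\kappa$ by Schur's lemma. Thus
$(w,w) = \kappa\,(b,b) = (w',w')$, and Lemma~\ref{lnorm} applies.
\end{proof}

\section{Agreement in small cases}

\begin{lemma} \label{lattach}
Let $f$ be $Y$ or $b$, attached at a fixed position.
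\begin{description}
\item[(a)] The map $f$ takes dual canonical vectors to dual canonical
vectors.
\item[(b)] If $u$ is a dual canonical basis web and
$f^Tu \not\equiv 0$, then the graph $u$ has the form $fz$ for some basis
web $z$.
\end{description}
\end{lemma}

\begin{proof}
By (\ref{egen}), $f$ is injective, its entries lie in $\Z[v^{-1}]$, and
each $fe_K$ is congruent to some $e_J$. Then $fx_K \equiv e_J$ as well,
and $\Phi$ fixes $fx_K$, so $fx_K = x_J$. This proves (a).

For (b), let $u = x_J$. Then $f^Te_J \not\equiv 0$, so $fe_K \equiv e_J$
for some $K$, and therefore $u = fx_K$. Since $f$ is an injective
intertwiner, $x_K$ is invariant, so it is a linear combination of basis
webs $z$. Attaching $f$ creates no internal face, so each $fz$ is a basis
web. By the linear independence of basis webs, $u$ is one of them.
\end{proof}

\begin{proposition} \label{pdouble}
If $u$ and $Du$ are basis webs and $u$ is dual canonical, then $Du$ is
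dual canonical.
\end{proposition}

\begin{proof}
By (\ref{egen}), the transpose of $H = (I \tensor \lambda)(Y \tensor I)$
is $(\lambda \tensor I)(I \tensor Y)$, which is again an $H$. The square
and bigon relations now give
$$D^TD = v^{-1}(I \tensor \lambda)(H^2 \tensor I)(I \tensor Y)
= v^{-1}(\delta I + Y\lambda) = (1+v^{-2})I + YY^T.$$
Hence
$$(Du,Du) = (1+v^{-2})(u,u) + (Y^Tu,Y^Tu).$$
If $Y^Tu \not\equiv 0$, then by Lemma~\ref{lattach}(b) the two inputs of
$D$ meet at a Y in $u$. This vertex and the three vertices of $D$ bound a
square face of $Du$, which is impossible. So $Y^Tu \equiv 0$ and
$(Du,Du) \equiv 1$, and Lemma~\ref{lnorm} applies.
\end{proof}

Divide a regular hexagon of side 2 into 24 unit triangles, and let $W$ be
the dual web, shown here on the left:
$$
\begin{tikzpicture}[scale=.45]
\foreach \a/\s in {0/+,60/-,120/+,180/-,240/+,300/-}{
\begin{scope}[rotate=\a]
\draw (.5,.866)--(1,0)--(2,0);
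\draw (3.5,-.866)--(2.5,-.866)--(2,0)--(2.5,.866)--(3.5,.866);
\draw (2.5,.866)--(2,1.732);
\node at (4,.866) {$\s$}; \node at (4,-.866) {$\s$};
\end{scope}}
\node at (0,-5) {$W$};
\begin{scope}[xshift=12cm]
\foreach \a/\s in {0/+,60/-,120/+,180/-,240/+,300/-}{
\begin{scope}[rotate=\a]
\draw (3.5,.866) .. controls (2.5,.866) and (2,1.732) .. (2.5,2.598);
\node at (4,.866) {$\s$}; \node at (4,-.866) {$\s$};
\end{scope}}
\node at (0,-5) {$c$};
\end{scope}
\end{tikzpicture}
$$
A rotation by $60^\circ$ exchanges the two orientations of this graph,
and a rotation by $120^\circ$ preserves them. So the choices of
orientation and first endpoint give exactly one basis web for each cyclic
shift of $({+}{+}{-}{-})^3$. These are the rotations of $W$.

\begin{proposition} \label{pcurv}
Let $w$ be a connected basis web with at least one trivalent vertex and
with $n \le 12$ endpoints. Then some rotation of $w$ is $W$, or is $Yu$
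or $Du$ for a basis web $u$ with $n-1$ endpoints.
\end{proposition}

\begin{proof}
Take a unit equilateral triangle for each trivalent vertex, and glue the
triangles according to the edges of $w$. Since $w$ is connected, the
result is a disk $\Delta$ with $n$ boundary edges. Its vertices are the
faces of $w$, and a face with $k$ trivalent corners gives a vertex of
total angle $k\pi/3$. The Gauss--Bonnet formula reads
\begin{equation} \label{egb}
\sum_{\text{boundary faces}} (3-k)
+ \sum_{\text{internal faces}} (6-k) = 6.
\end{equation}
A boundary face with $k=1$ is a Y, one with $k=2$ is an H, and two
adjacent ones with $k=2$ form a double H. Removing a Y or a double H
leaves a basis web with $n-1$ endpoints, so suppose that $w$ has neither.

The only positive terms in (\ref{egb}) are then the H's, which contribute
1 each. So there are at least six H's among at most twelve boundary
faces, and no two are adjacent. It follows that $n=12$, that the H's are
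six alternate faces, and that all other terms in (\ref{egb}) vanish. In
other words, $\Delta$ is flat and its boundary angles are alternately
$2\pi/3$ and $\pi$.

Being flat and simply connected, $\Delta$ maps to the triangular tiling
of the plane by an orientation-preserving local isometry. Its boundary
goes once around a regular hexagon of side 2. The number of times that a
triangle of the tiling is covered is the winding number of this curve
around it, which is 1 inside the hexagon and 0 outside. Thus $\Delta$ is
the hexagon, and $w$ is a rotation of $W$.
\end{proof}

We can now show, by induction on $n$, that a basis web $w$ with
$n \le 12$ endpoints is dual canonical if it is not a rotation of $W$.
This is clear for the empty web and for $b$. By Lemma~\ref{lrotate}, we
may rotate $w$ freely. If $w$ is disconnected, then some rotation of it
is a tensor product $u \tensor u'$ of two smaller basis webs, and its sum
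of squares is $(u,u)(u',u') \equiv 1$. Otherwise some rotation is $Yu$ or
$Du$ by Proposition~\ref{pcurv}. The web $u$ has fewer than twelve
endpoints and is dual canonical by induction, so Lemma~\ref{lattach}(a)
or Proposition~\ref{pdouble} applies.

\section{The counterexample}

It remains to show that no rotation of $W$ is dual canonical. By
Lemma~\ref{lrotate}, we may number the endpoints so that the six H's lie
at positions $(i,i+1)$ with $i$ odd. Let $c = b^{\tensor 6}$ be the basis
web with the same boundary, drawn above next to $W$. It is dual
canonical. Distinct dual canonical vectors satisfy $(x_J,x_K) \equiv 0$,
so it suffices to prove that $(c,W) \equiv 1$.

We have $(c,W) = v^{-12}\sigma^{\tensor 6}W$. Each $\sigma$ closes an H
into a bigon. Removing the six bigons gives a factor of $\delta^6$ and
leaves two concentric hexagons joined by six edges. This web is the
closure of
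$$H^6 = (I + b\sigma)^3 = I + (N^2+3N+3)\,b\sigma,$$
obtained by joining the two outputs to the two inputs. The closure of $I$
is two circles and the closure of $b\sigma$ is one circle. Therefore
\begin{equation} \label{epair}
(c,W) = v^{-12}\delta^6(N^3+4N^2+3N) \equiv 1.
\end{equation}
This completes the proof of Theorem~\ref{thmain}. \qed

\section{The missing vector}

Although Theorem~\ref{thmain} does not need it, the same method finds the
dual canonical vector that takes the place of $W$. The answer is
Theorem~4 of \cite{KK}, whose sketched proof also starts by removing an
H. Lamberti \cite{Lamberti} proves a generalization.

\begin{theorem}[Khovanov, Kuperberg]
With the endpoints numbered as above, $W - c$ is dual canonical.
\end{theorem}

\begin{proof}
Fix an odd $i$, and attach $H$ and $b$ at positions $(i,i+1)$. Say that
$J$ has a cup at $i$ if $(j_i,j_{i+1}) = (1,-1)$. In that case $x_J$ lies
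in the image of $b$, by the proof of Lemma~\ref{lattach}(a).

Write $W = Hu$. The basis web $u$ has 22 vertices, so it is not a
rotation of $W$ and is dual canonical. It is not of the form $bz$,
because $W$ has no bigon. By Lemma~\ref{lattach}(b), the vector
$y = v\,b^Tu$ lies in $L$. The square and bigon relations give
$$(W,W) = (u,u) + (y,y), \qquad b^TW = \delta\,b^Tu \equiv y.$$
The first equation shows that $W \in L$. So $W \equiv \sum m_Je_J$ with
$m_J \in \N$, and $W = \sum m_Jx_J$ by the uniqueness in
Theorem~\ref{thlusztig}. The two equations together give
\begin{equation} \label{eone}
\sum_{J \text{ has no cup at } i} m_J^2
\equiv (W,W) - (b^TW,b^TW) \equiv 1.
\end{equation}

Suppose that every $J$ with $m_J \ne 0$ had a cup at some odd position.
Then $W$ would be a sum of vectors $bz$, with $b$ inserted at various
positions. Projection onto invariants commutes with intertwiners, so we
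could take each $z$ invariant. This would express $W$ in terms of other
basis webs, which is impossible. So some $J$ with $m_J \ne 0$ has no cup
at any odd position. By (\ref{eone}), $m_J = 1$, and any other string
that occurs has cups at all six. Thus $W = x_J + mc$ for some $m \in \N$,
and $m = 1$ by (\ref{epair}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{FK} I.~B. Frenkel and M.~Khovanov,
\emph{Canonical bases in tensor products and graphical calculus for
$U_q(\mathfrak{sl}_2)$}, Duke Math. J. \textbf{87} (1997), 409--480.

\bibitem{KK} M.~Khovanov and G.~Kuperberg,
\emph{Web bases for $\Sl(3)$ are not dual canonical},
Pacific J. Math. \textbf{188} (1999), 129--153, arXiv:q-alg/9712046.

\bibitem{Kuperberg} G.~Kuperberg,
\emph{Spiders for rank 2 Lie algebras},
Comm. Math. Phys. \textbf{180} (1996), 109--151.

\bibitem{Lamberti} L.~Lamberti,
\emph{Tensor diagrams and Chebyshev polynomials}, arXiv:1609.03501.

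\bibitem{Lusztig} G.~Lusztig,
\emph{Introduction to quantum groups},
Progress in Mathematics, vol.~110, Birkh\"auser, 1993.

\bibitem{MPT} M.~Mackaay, W.~Pan, and D.~Tubbenhauer,
\emph{The $\mathfrak{sl}_3$-web algebra},
Math. Z. \textbf{277} (2014), 401--479, arXiv:1206.2118.

\bibitem{MN} K.~Morrison and A.~Nieh,
\emph{On Khovanov's cobordism theory for $\mathfrak{su}_3$ knot
homology}, arXiv:math/0612754.

\bibitem{Robert:family} L.-H. Robert,
\emph{A large family of indecomposable projective modules for the
Khovanov--Kuperberg algebras of $\mathfrak{sl}_3$-webs},
arXiv:1207.6287.

\bibitem{Robert:char} L.-H. Robert,
\emph{A characterization of indecomposable web modules over
Khovanov--Kuperberg algebras},
Algebr. Geom. Topol. \textbf{15} (2015), 1303--1362.

\bibitem{Tubbenhauer} D.~Tubbenhauer,
\emph{$\mathfrak{gl}_n$-webs, categorification and Khovanov--Rozansky
homologies}, arXiv:1404.5752.

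\end{thebibliography}

\end{document}
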